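# The maximal probability that $k$-wise independent bits are all 1: exact formulas, and the order of magnitude for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(n,k,p)$ be the largest probability that $n$ $k$-wise independent Bernoulli$(p)$ bits all equal 1. Berend, Ernst, Kontorovich and Kumar computed the first two and the last two polynomial pieces of $M(n,k,\cdot)$. We determine all the pieces by an explicit recursion, which proves their ordering and transition conjectures. We give closed formulas for $k=4,5$ and all $p$, and for every even $k$ when $np(1-p)\ge 256k\ln^2(2k)$. We also determine $M(n,k,p)$ within a factor 4 for all $n,k,p$, and within a factor $1+o(1)$ when $k=o(np(1-p))$.

## 1. Introduction

Throughout, $0<p<1$, $q=1-p$, $\theta=q/p$, $k<n$ and $N=n-1$. We write $\mathbb E_n f=\mathbb Ef(X)$ for $X\sim\mathrm{Bin}(n,p)$, and set $M(n,0,p)=1$.

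### 1.1 Previous results

Benjamini, Gurel-Gurevich and Peled [2] (see also [7]) proved
$$M(n,k,p)=p\,M(n-1,k-1,p)\qquad(k\text{ odd}),\tag{1}$$
$$M(n,k,p)\le \widetilde M(n,k,p):=\frac{p^n}{\mathbb P(\mathrm{Bin}(n,q)\le k/2)}\qquad(k\text{ even}).\tag{2}$$
By (1), it suffices to treat even $k$.

*Exact values.* Formulas for $k=2,3$ follow from Boros and Prékopa [3]. For general $k$, Berend, Ernst, Kontorovich and Kumar [1] found the first two and the last two polynomial pieces. These lie within $2/(n-k+1)$ of $p=0$ or $p=1$. They conjectured formulas for the third and third-to-last pieces, and several rules for how the optimal support changes with $p$. Hermann [5] proved their reflection conjecture and left the ordering conjecture open.

*Lower bounds.* The best general bound I know is due to Peled, Yadin and Yehudayoff [7]. With $v=npq-1$ and absolute constants $c_i>0$, it states that for even $k\le c_1v$,
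$$M\ge \frac{c_3}{k}\exp\!\Big(-c_2\,k\,e^{-\sqrt{\log(v/k)\log\log(v/k)}}\Big)\,\widetilde M.\tag{3}$$

### 1.2 New results

Let $k=2m$. A *configuration* is a vector $a\in\mathbb Z^m$ with $a_1\ge0$, $a_{i+1}\ge a_i+2$ and $a_m\le n-2$. Put
$$f_a(x)=\prod_{i=1}^m(x-a_i)(x-a_i-1),\qquad 
\Phi_a(p)=\frac{\mathbb E_nf_a}{f_a(n)}=\frac1{f_a(n)}\sum_{j=0}^k\binom nj\Delta^jf_a(0)\,p^j,$$
where $\Delta f(x)=f(x+1)-f(x)$. Prékopa's theorem ([8, Theorem 9], restated in [7, Section 2]) says that
$$M(n,k,p)=\min_a\Phi_a(p),\tag{4}$$
the minimum being over all $\binom{n-m}{m}$ configurations. Call a minimizer *optimal*. The problem is to identify it. The *reflection* $a^*$ of $a$ is given by $a_i^*=n-2-a_{m+1-i}$.

**Theorem 1 (all the pieces).** Let $k=2m\ge2$ and $n\ge k+2$. For a configuration $a$, the polynomial $p\mapsto\mathbb E_N[f_a(X)/(X-a_i)]$ has at most one zero in $(0,1)$. Call it $t_i(a)$, and put $t_i(a)=1$ if there is none. Start from $p_0=0$ and $a^{(1)}=(0,2,\dots,k-2)$, and define
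$$p_r=\min_i t_i(a^{(r)}),\qquad a_i^{(r+1)}=a_i^{(r)}+\mathbf 1\{t_i(a^{(r)})=p_r\},$$
stopping at the first index $R$ with $p_R=1$. Then:

1. Each of $a^{(1)},\dots,a^{(R)}$ is a configuration, and $0=p_0<p_1<\dots<p_R=1$.
2. $M(n,k,p)=\Phi_{a^{(r)}}(p)$ if and only if $p\in[p_{r-1},p_r]$. In the interior of this interval, $a^{(r)}$ is the only optimal configuration.
3. $a^{(R+1-r)}=(a^{(r)})^*$ and $p_{R-r}=1-p_r$.
4. $R\le 1+k(n-k)/2$, with equality if and only if exactly one coordinate moves at each step.

This proves the ordering conjecture [1, Conjecture 5.2]. It shows that a point $s$ leaving the optimal support is always replaced by $s+2$, which is the transition rule of Conjectures 5.4 and 5.5. It also makes [1, Proposition 5.8] unconditional. Corollary 9 below deduces the conjectured third and third-to-last pieces.

The next two theorems need no recursion.

**Theorem 2.**

(a) If $0\le 2j\le k$ and $p\le\dfrac{j+1}{n-k+2j+1}$, then
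$$M(n,k,p)=p^{k-2j}M(n-k+2j,\,2j,\,p).$$

(b) Let $n\ge5$ and $z_{1,2}=(n-2)p+\frac12\mp\sqrt{(n-2)pq+\frac14}$. For every $p$, $M(n,4,p)$ is the minimum of $\Phi_a(p)$ over the at most four configurations with
$$a_1\in\{\lfloor z_1\rfloor-1,\lfloor z_1\rfloor\},\qquad a_2\in\{\lceil z_2\rceil-1,\lceil z_2\rceil\}.$$

The case $j=0$ of (a) is the first piece found in [1]. Part (b) and (1) settle $k=4,5$. Parts (a) and (b) together give a closed formula for every $k\ge 4$ when $p\le3/(n-k+5)$.

**Theorem 3 (rounding Krawtchouk zeros).** Let $k=2m\ge 2$, and let $z_1<\dots<z_m$ be the zeros of the degree-$m$ orthogonal polynomial of $\mathrm{Bin}(n-1,p)$. Suppose that
$$\varepsilon:=2\ln(2k)\sqrt{k/(npq)}\le 1/8 .$$
Then
$$M(n,k,p)=\min\big\{\Phi_a(p):\ a_i\in\{\lfloor z_i-\varepsilon\rfloor,\lfloor z_i+\varepsilon\rfloor\}\text{ for all }i\big\}.$$
In particular, if no $z_i$ is within $\varepsilon$ of an integer, then
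$$M(n,k,p)=\Phi_{(\lfloor z_1\rfloor,\dots,\lfloor z_m\rfloor)}(p).\tag{5}$$
For fixed $k$, (5) holds for all $p$ outside a set of measure $O_k(n^{-1/3})$.

For fixed $k\geq 4$, the formulas of [1] cover a set of $p$ of measure $O(1/n)$. Theorem 3 covers all $p$ outside a set of measure $O_k(1/n)$.

**Theorem 4 (order of magnitude for all parameters).**

(a) For all $1\le k<n$ and all $p$,
$$\tfrac14U\le M(n,k,p)\le U,\qquad\text{where}\quad U=\min_{0\le j\le k/2}\ \frac{p^n}{\mathbb P(\mathrm{Bin}(n-k+2j,q)\le j)}.$$

(b) If $k=2m$ and $m\le(n+1)p$, then $M\ge\widetilde M/4$. If also $m\le(n+1)q$, then
$$M\ge\sqrt{\Big(1-\frac m{(n+1)p}\Big)\Big(1-\frac m{(n+1)q}\Big)}\;\widetilde M.$$

(c) For fixed $p<1/2$ and $2pn\le k<n$,
$$M(n,k,p)=\Theta_p\big(\sqrt{n-k}\;p^kq^{n-k}\big).$$
For fixed $\delta>0$ and even $k\ge(2p+\delta)n$, the ratio $M/\widetilde M$ is exponentially small in $n$.

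Thus the loss in (3), which is at least linear and can be exponential in $k$, is replaced by 4. It is replaced by $1+o(1)$ when $k=o(npq)$. Taking $p=1/2$ and $k$ even, the least min-entropy of a $k$-wise uniform distribution on $\{0,1\}^n$ is within 2 bits of $\log_2\sum_{i\le k/2}\binom ni$.

For $k\ge6$, between the ranges of Theorems 2 and 3, our exact description is the recursion of Theorem 1 and not a closed formula. We do not claim that the constant 4 is optimal.

*Credit for ideas.* Lemma 5 is standard linear programming, in the reweighted form used in [5]. Lemma 6 uses the polynomial of Selberg's lower-bound sieve. Lemma 7 is a discrete version of Markov's monotonicity argument [9, §6.12]. I recall the idea of treating $\mathbb E[G(X)G(X+1)]$ as a quadratic form from Brady's work [4] on Selberg's model sieve problem. No result of [4] is used.

## 2. Preliminaries

By symmetrization [2, 7], $M(n,k,p)$ is the maximum of $\mu(n)$ over probability measures $\mu$ on $\{0,\dots,n\}$ whose moments of order at most $k$ are those of $\mathrm{Bin}(n,p)$.

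Let $k=2m$ and fix a configuration $a$. Put
$$I=\bigcup_i\{a_i,a_i+1\},\qquad u_i(x)=(x-a_i)(x-a_i-1),\qquad f_i=f_a/u_i.$$
The polynomials $f_a$ and $f_i$ are nonnegative on $\mathbb Z$. They have positive $\mathbb E_N$-mean because $k\le N$. For $s\in I$ and $1\le i\le m$ define
$$\ell_s(x)=\frac{f_a(x)}{(x-s)f_a'(s)},\qquad \nu_s=\mathbb E_N\ell_s,\qquad c_i=\frac{\mathbb E_N[Xf_i(X)]}{\mathbb E_Nf_i}.$$
By Lagrange interpolation, the *weights* $\nu_s$ are the unique numbers satisfying
$$\sum_{s\in I}\nu_sP(s)=\mathbb E_NP\qquad(\deg P\le k-1).\tag{6}$$
We call $\nu_{a_i}$ a *left* weight and $\nu_{a_i+1}$ a *right* weight.

**Lemma 5.** The following are equivalent:

- $a$ is optimal;
- $\nu_s\ge0$ for all $s\in I$;
- $a_i\le c_i\le a_i+1$ for all $i$.

Moreover, $a$ is optimal at $p$ if and only if $a^*$ is optimal at $1-p$.

*Proof.* There is a unique signed measure $\mu$ on $I\cup\{n\}$ with the required moments. By interpolation,
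$$\mu(n)=\Phi_a(p)>0,\qquad\mu(s)=\mathbb E_n\Big[\frac{n-X}{n-s}\,\ell_s(X)\Big]=\frac{nq}{n-s}\,\nu_s\quad(s\in I).$$
If all $\nu_s\ge0$, then $M\ge\Phi_a$, so $a$ is optimal. Conversely, if $M=\Phi_a$, a maximizing measure integrates $f_a$ to $Mf_a(n)$. It is therefore supported on $I\cup\{n\}$ and equals $\mu$.

The third condition is equivalent to the second because
$$\nu_{a_i}=\frac{(a_i+1-c_i)\,\mathbb E_Nf_i}{f_i(a_i)},\qquad \nu_{a_i+1}=\frac{(c_i-a_i)\,\mathbb E_Nf_i}{f_i(a_i+1)}.\tag{7}$$
The last assertion, due to Hermann [5], follows by substituting $x\mapsto N-x$ in (6). ∎

We use the following classical facts [9, §2.82]. The monic Krawtchouk polynomials $K_j=K_j^{(N)}$, $0\le j\le N$, are given by
$$\sum_jK_j(x)\frac{t^j}{j!}=(1+qt)^x(1-pt)^{N-x}.\tag{8}$$
They are orthogonal for $\mathbb E_N$, with $h_j:=\mathbb E_NK_j^2=j!^2\binom Nj(pq)^j$, and they satisfy
$$xK_j=K_{j+1}+\big(Np+j(q-p)\big)K_j+j(N-j+1)pq\,K_{j-1}.\tag{9}$$

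## 3. Proof of Theorem 2

**Lemma 6.** Let $k=2m\ge2$. Then $M(n,k,p)\le p^2M(n-2,k-2,p)$, with equality if $p\le m/N$. If $p<m/N$, then $K_m$ has a zero in $(0,1)$ and every optimal configuration has $a_1=0$.

*Proof.* Configurations with $a_1=0$ correspond bijectively to configurations $a'=(a_2-2,\dots,a_m-2)$ for $(n-2,k-2)$. The identity
$$\mathbb E_n[X(X-1)g(X-2)]=n(n-1)p^2\,\mathbb E_{n-2}\,g$$
gives $\Phi_a=p^2\Phi_{a'}$. By (4), this proves the inequality, with equality whenever some optimal $a$ has $a_1=0$.

Let $p<m/N$. By (8), $K_m(1)/K_m(0)=1-m/(Np)<0$, so $K_m$ has a zero $z\in(0,1)$. Put $g=K_m/(x-z)$. Orthogonality gives $\mathbb E_N[(X-z)g^2]=0$, so by (6),
$$\sum_{s\in I}\nu_s(1-s)g(s)^2=(1-z)\,\mathbb E_Ng^2>0.$$
For an optimal $a$, only the term $s=0$ can be positive. Hence $a_1=0$. Equality at $p=m/N$ follows because $M$ is continuous by (4). ∎

**Part (a).** By (1) we may take $k=2m$. For $j<i\le m$ we have $p\le i/(n-k+2i-1)$, since the right side is nondecreasing in $i$. Apply Lemma 6 to $(n-k+2i,2i)$ for $i=m,m-1,\dots,j+1$.

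**Part (b).** Put $\sigma^2=Npq$ and $\kappa=q-p$. Then $K_2(Np+y)=y^2-\kappa y-\sigma^2$, and $z_1,z_2$ are the zeros of $K_2$. It suffices to show that every optimal $a$ satisfies
$$z_1-2<a_1\le z_1,\qquad z_2-1\le a_2<z_2+1.$$

By (6), $\sum_s\nu_s(s-z_1)(s-z_2)^2=0$. If $a_1>z_1$, this forces $\nu$ to be a point mass, whereas its variance is $\sigma^2>0$. So $a_1\le z_1$. By reflection, $a_2+1\ge z_2$.

Reflection exchanges the two strict inequalities, so we may assume $p\le1/2$.

Suppose $Np<2$. Lemma 6 gives $a_1=0$ and $z_1<1$, so $a_1>z_1-2$. Also $z_1+z_2=1+2(N-1)p$ and $z_1<Np$. Hence
$$a_2\le c_2=2+(N-2)p<z_2+1.$$

Suppose $Np\ge2$, so that $\sigma\ge1$. Fix $i$, write $f_i(x)=(x-Np-b)^2-\frac14$, and put $y=c_i-Np$. The third central moment of $\mathrm{Bin}(N,p)$ is $\kappa\sigma^2$, so
$$y\big(b^2+\sigma^2-\tfrac14\big)=\sigma^2(\kappa-2b).$$
Multiplying by $y$ gives
$$(by+\sigma^2)^2+\sigma^2H(y)=0,\qquad\text{where } H(y)=y^2-\kappa y-\sigma^2-\frac{y^2}{4\sigma^2}.$$
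Thus $H(c_i-Np)\le0$.

The function $H$ is convex and $H(0)<0$. At the two points $y=z_1-Np-1<0$ and $y=z_2-Np+1>0$ we have
$$y^2-\kappa y-\sigma^2=1+z_2-z_1\ge3,\qquad \frac{y^2}{4\sigma^2}\le\frac{(\sigma+2)^2}{4\sigma^2}\le\frac94,$$
so $H>0$ there. Hence $z_1-1<c_i<z_2+1$. Lemma 5 now gives $a_1\ge c_1-1>z_1-2$ and $a_2\le c_2<z_2+1$. ∎

## 4. Proof of Theorem 1

Let $b(x)=\binom Nxp^xq^{N-x}$.

**Lemma 7.** For a fixed configuration, $\nu_s/b(s)$ is strictly decreasing in $p$ for left weights and strictly increasing in $p$ for right weights.

*Proof.* We have $\frac{d}{dp}\frac{b(x)}{b(s)}=\frac{x-s}{pq}\frac{b(x)}{b(s)}$. Therefore
$$\frac d{dp}\frac{\nu_s}{b(s)}=\frac{\mathbb E_N[(X-s)\ell_s(X)]}{pq\,b(s)}=\frac{\mathbb E_Nf_a}{pq\,b(s)f_a'(s)}.$$
Here $\mathbb E_Nf_a>0$ and $f_a'(a_i)<0<f_a'(a_i+1)$. ∎

The polynomial in Theorem 1 is $f_a'(a_i)\nu_{a_i}$, so it has at most one zero in $(0,1)$. The next lemma shows that a pair which has to move always has room to do so.

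**Lemma 8.** Let $n\ge k+2$. If $a$ is optimal and $\nu_{a_i}=0$, then $a_i+2\le N$ and $a_i+2\notin I$.

*Proof.* Put $d=N-k\ge1$, and extend $\nu$ by zero to $\{0,\dots,N\}$. The functions on this set that annihilate all polynomials of degree less than $k$ form a space of dimension $d+1$. Since $N$-th differences kill polynomials of degree less than $N$, this space consists of the functions $(-1)^x\binom NxP(x)$ with $\deg P\le d$. By (6) it contains $\nu-b$. So we can write
$$\nu_x/b(x)=1-(-1)^x\psi(x),\qquad\psi(x)=P(x)\theta^x,\quad\deg P\le d.$$

Let $y_0<\dots<y_d$ be the points of $\{0,\dots,N\}\setminus I$. Since $I$ consists of adjacent pairs, $y_j\equiv j\pmod2$, and so $\psi(y_j)=(-1)^j$. Hence $P$ has one simple zero in each interval $(y_{j-1},y_j)$ and no others. As $d\ge1$, the function $\ln|\psi|$ is strictly concave on every interval free of zeros.

Let $s=a_i$, and let $j$ be the number of points $y_l$ below $s$. Then $s\equiv j\pmod 2$, so $\psi(s)=(-1)^j$. The case $j=d+1$ is impossible, because $\psi$ has sign $(-1)^d$ to the right of $y_d$.

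So $j\le d$ and $\psi(s)=\psi(y_j)$. The interval $[s,y_j]$ contains at most one zero of $\psi$, and therefore none. Strict concavity gives $(-1)^j\psi>1$ on $(s,y_j)$. The number $y_j-s$ is positive and even. If it exceeded 2, we would get $\nu_{s+2}<0$. Thus $y_j=s+2$. ∎

*Proof of Theorem 1.* We show by induction that $a^{(r)}$ is a configuration whose weights are all positive immediately to the right of $p_{r-1}$.

For $r=1$ we have $\Phi_{a^{(1)}}=p^k$, so $a^{(1)}$ is optimal near 0 by Theorem 2(a). Its weights are nonnegative on an open interval $(0,\delta)$, and hence positive there by Lemma 7.

Assume the claim for $a=a^{(r)}$. By Lemma 7, the right weights stay positive on $(p_{r-1},1)$, and $\nu_{a_i}$ is positive exactly for $p<t_i(a)$. So $p_r>p_{r-1}$, and all weights are positive on $(p_{r-1},p_r)$.

Suppose $p_r<1$. At $p=p_r$ the configuration $a$ is optimal, and the coordinates that move are those with $\nu_{a_i}=0$. By Lemma 8, $a^{(r+1)}$ is a configuration. Its point set contains the support of $\nu$, so by uniqueness in (6) it defines the same measure $\nu$ at $p_r$.

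All left weights of $a^{(r+1)}$ are positive at $p_r$. This is clear for a pair that did not move. For a pair that moved, (7) shows that $\nu_{a_i}=0$ implies $\nu_{a_i+1}>0$. The right weights of $a^{(r+1)}$ are nonnegative at $p_r$, hence positive after $p_r$ by Lemma 7. This completes the induction.

Each step increases $\sum_ia_i$, so the recursion stops. This proves part 1.

On $(p_{r-1},p_r)$, the proof of Lemma 5 shows that the maximizing measure is unique and has support exactly $I\cup\{n\}$. So $a^{(r)}$ is the only optimal configuration there. By Lemmas 5 and 7, the set where $a^{(r)}$ is optimal is a relatively closed interval in $(0,1)$. It cannot meet the interior of another piece. This proves part 2.

Part 3 follows from part 2 and reflection. In particular $a^{(R)}=(a^{(1)})^*$, so each of the $m$ coordinates increases by exactly $n-k$ in total. This proves part 4. ∎

Following [1], let $B(n,l,x)=\sum_{i=0}^l\binom ni(-x)^i$.

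**Corollary 9** (conjectured in [1, Remarks 2.6 and 2.9]). For even $k\ge4$ and $n\ge k+2$,
$$M(n,k,p)=\frac{p^{k-4}B(n-k+4,4,p)}{\binom{n-k+3}4}\qquad(p_2\le p\le p_3),$$
$$M(n,k,p)=B(n,k,q)+\frac{\binom n{k+1}}{\binom{n-k+3}4}\,q^{k-3}B(n-k+3,3,q)\qquad(p_2\le q\le p_3).$$

*Proof.* By Lemma 8, only the last pair of $a^{(1)}$ can move, and then only the last two pairs of $a^{(2)}$ can move. Put $u=n-k+1\ge3$. Direct computation gives $t_m(a^{(2)})=2/u$. By [1, Theorem 2.5], $p_2$ is a zero of
$$1-(u+2)p+\tfrac56\tbinom{u+2}2p^2-\tfrac12\tbinom{u+2}3p^3.$$
At $p=2/u$ this cubic equals $(2-u)/u^2\ne0$. So only pair $m-1$ moves at $p_2$, and $a^{(3)}$ has $I=\{0,\dots,k\}\setminus\{k-4\}$. The first formula follows from $\Phi_a=p^2\Phi_{a'}$ (see Lemma 6) and $\mathbb E_n\binom{X-1}l=(-1)^lB(n,l,p)$.

For the reflected configuration $a$, put $y=n-x$. Then
$$\frac{f_a(x)}{f_a(n)}=\binom{y-1}k-\binom y{k-3}\binom{y-k+2}3\Big/\binom{k+1}4,$$
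since both sides have degree at most $k$, equal 1 at $y=0$, and vanish on $\{1,\dots,k+1\}\setminus\{k-3\}$. Take expectations with $y\sim\mathrm{Bin}(n,q)$, and use $\binom n{k-3}\binom{n-k+3}4=\binom n{k+1}\binom{k+1}4$. ∎

## 5. Proof of Theorem 3

Put $K=K_m$, $h=h_m$, $L=\ln(2k)$ and $\tau=\sqrt{k/(npq)}$, so that $\varepsilon=2\tau L$. Gauss quadrature [9, §3.4] provides $w_j>0$ with
$$\mathbb E_NP=\sum_jw_jP(z_j)\qquad(\deg P\le2m-1).$$

**Step 1: the zeros are well separated.** Work in the space of polynomials of degree less than $m$, with the $L^2(\mathrm{Bin}(N,p))$ norm. Define an operator $A$ by $AK_j=jK_{j-1}$. Since
$$\frac{j^2h_{j-1}}{h_j}=\frac j{(N-j+1)pq}\le\tau^2,$$
we have $\|A\|\le\tau$. Differentiating (8) in $x$ shows that $d/dx=\ln(1+qA)-\ln(1-pA)$. Hence $\|d/dx\|\le\tau':=\tau/(1-\tau)$.

Let $\lambda_i=K/((x-z_i)K'(z_i))$, so that $\|\lambda_i\|^2=w_i$. For $j\neq i$,
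$$w_j\lambda_i'(z_j)^2\le\|\lambda_i'\|^2\le\tau'^2w_i.$$
Multiply this by the same inequality with $i$ and $j$ exchanged, and use $\lambda_i'(z_j)\lambda_j'(z_i)=-(z_i-z_j)^{-2}$. This gives $|z_i-z_j|\ge1/\tau'$. Consequently
$$\sum_{l\ne j}\frac1{|z_j-z_l|}\le2\tau'(1+\ln m)\le\varepsilon,\tag{10}$$
because $1+\ln m=L-(\ln4-1)$ and $\tau L\le1/16<\ln 4-1$.

The $z_j$ are the eigenvalues of the symmetric tridiagonal matrix associated with (9). Since $m\le\tau^2Npq$,
$$|z_j-Np|\le m+2\sqrt{mNpq}\le(\tau^2+2\tau)Npq\le\varepsilon Npq.\tag{11}$$
Also $Npq\ge\tau^{-2}\ge256$. So all the zeros lie in $[2,N-2]$, and by (10) they are at least 8 apart. Thus every vector in the box
$$\mathcal B=\prod_i\{\lfloor z_i-\varepsilon\rfloor,\lfloor z_i+\varepsilon\rfloor\}$$
is a configuration.

**Step 2: a formula for $w_j$.** Let $g=K/(x-z_j)$ and $P(x)=xK(x-1)g(x)$. Since $P-K^2$ has degree less than $2m$,
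$$\mathbb E_NP=h+w_jz_jK(z_j-1)K'(z_j).$$
On the other hand, the identity $qx\,b(x)=p(N-x+1)\,b(x-1)$ and orthogonality give
$$\mathbb E_NP=\frac pq\,\mathbb E_N\big[K(X)(N-X)g(X+1)\big]=-\frac pq\,h.$$
Comparing the two expressions and factoring $K(z_j-1)$, we get
$$w_jK'(z_j)^2=\frac h{qz_j}\prod_{l\ne j}\Big(1-\frac1{z_j-z_l}\Big)^{-1}.\tag{12}$$

**Step 3: $|c_i-z_i|<\varepsilon$ for every $a\in\mathcal B$.** For such $a$ we have $z_l\in[a_l-\varepsilon,a_l+1+\varepsilon]$. Hence
$$|u_l(z_l)|\le\tfrac14,\qquad |z_l-a_l|+|z_l-a_l-1|\le\tfrac54.$$
For $j\ne l$,
$$u_l(z_j)=(z_j-z_l)^2\Big(1+\frac{z_l-a_l}{z_j-z_l}\Big)\Big(1+\frac{z_l-a_l-1}{z_j-z_l}\Big)\ge\frac{27}{32}(z_j-z_l)^2.\tag{13}$$

Put $T_j=w_jf_j(z_j)$. By (10)–(13), $T_j$ equals $h/(Npq)$ times a product of factors $(1+x)^{\pm1}$, where the numbers $x$ satisfy
$$\sum|x|\le\varepsilon+\varepsilon+\tfrac54\varepsilon\le\tfrac{13}{32}.$$
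Such a product lies in $[19/32,\,32/19]$. Therefore, for $j\ne i$,
$$|w_jf_i(z_j)|=T_j\,\frac{|u_j(z_j)|}{u_i(z_j)}\le\Big(\frac{32}{19}\Big)^2\cdot\frac14\cdot\frac{32}{27}\cdot\frac{T_i}{(z_j-z_i)^2}\le\frac78\,\frac{T_i}{(z_j-z_i)^2}.$$
Gauss quadrature and (10) now give
$$|c_i-z_i|=\frac{\big|\sum_{j\ne i}w_j(z_j-z_i)f_i(z_j)\big|}{T_i+\sum_{j\ne i}w_jf_i(z_j)}\le\frac{\frac78\varepsilon}{1-\frac78\varepsilon^2}<\varepsilon .$$

**Step 4: the box contains an optimal configuration.** Choose $a\in\mathcal B$ minimizing $\mathbb E_Nf_a$. Neither $f_i$ nor $c_i$ depends on $a_i$. As a function of $a_i$ alone,
$$\mathbb E_Nf_a=\big(a_i+\tfrac12-c_i\big)^2\,\mathbb E_Nf_i+\text{const}.$$
By Step 3, $\lfloor c_i\rfloor$ is an allowed value of the $i$-th coordinate in $\mathcal B$. Minimality therefore forces $|a_i+\frac12-c_i|\le\frac12$ for every $i$. By Lemma 5, $a$ is optimal. This proves the formula for $M$, and hence (5).

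**Step 5: the exceptional set.** Fix $k$ and let $n$ be large. The set of $p$ with $\varepsilon>n^{-1/3}$ has measure $O_k(n^{-1/3})$, and its complement is an interval. On that interval, differentiate $\mathbb E_N[Kg]=0$ in $p$, keeping the polynomial $g$ of Step 2 fixed. This gives
$$w_jK'(z_j)^2\,\frac{dz_j}{dp}=\frac h{pq}.$$
By (10)–(12), $dz_j/dp\ge(1-\varepsilon)^2N$. Since $z_j\in[0,N]$, it is within $n^{-1/3}$ of an integer only on a set of $p$ of measure $O(n^{-1/3})$. ∎

## 6. Proof of Theorem 4

### Part (b)

Put $n'=n+1$, and assume $1\le m\le n'p$.

Suppose first that $m>n'q$. The median of $\mathrm{Bin}(n,q)$ is at most $\lceil nq\rceil$ [6], so $\mathbb P(\mathrm{Bin}(n,q)\le m)\ge\frac12$. Hence $M\ge p^n\ge\widetilde M/2$. From now on assume also $m\le n'q$.

Let $Q_j^{(n)}=K_j^{(n)}/(j!\,p^j)$. These polynomials have generating function $(1+\theta t)^x(1-t)^{n-x}$, and
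$$Q_j^{(n)}(n)=\mathbb E_n\big(Q_j^{(n)}\big)^2=\binom nj\theta^j.$$
Put
$$V_n=\sum_{j\le m}\binom nj\theta^j=p^{-n}\,\mathbb P(\mathrm{Bin}(n,q)\le m).$$
Then $V_n=1/\widetilde M$ and $pV_{n'}\le V_n$. Expanding in the $Q_j^{(n)}$ and applying Cauchy–Schwarz gives
$$g(n)^2\le V_n\,\mathbb E_ng^2\qquad(\deg g\le m).\tag{14}$$

Take an optimal $a$ and put $G(x)=\prod_i(x-a_i-1)$, so that $f_a(x)=G(x)G(x+1)$. Let $\alpha=G(n+1)$, $\beta=G(n)$ and $\Lambda=\alpha/\beta$. Then $\alpha,\beta>0$ and $\mathbb E_nf_a=M\alpha\beta$. Write
$$G=\sum_{j=0}^m\gamma_jQ_j^{(n')},\qquad B_j=\binom{n'}j\theta^j,\qquad D_0=\mathbb E_nG(X)^2,\qquad D_1=\mathbb E_nG(X+1)^2 .$$

**An identity.** The generating function gives $\Delta Q_j^{(n')}=Q_{j-1}^{(n)}/p$. Hence
$$D_0+D_1-2\,\mathbb E_nf_a=\mathbb E_n(\Delta G)^2=\frac1{n'pq}\sum_j jB_j\gamma_j^2.$$
We also have
$$qD_0+pD_1=\mathbb E_{n'}G^2=\sum_jB_j\gamma_j^2.$$
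Put $\rho=1-m/(n'q)$ and $S=\sum_j(m-j)B_j\gamma_j^2$. The last two displays combine to
$$2M\alpha\beta=\Big(1-\frac m{n'p}\Big)D_0+\rho D_1+\frac S{n'pq}.\tag{15}$$
All three terms on the right are nonnegative. By (14), $V_nD_0\ge\beta^2$ and $V_nD_1\ge\alpha^2$. Dropping $S$ and applying the AM–GM inequality proves the square-root bound in (b).

**The constant $1/4$.** We now keep $S$ and drop $D_0$. Let $J$ be a random variable with $\mathbb P(J=j)=B_j/V_{n'}$ for $0\le j\le m$, and put $\eta=\mathbb E(m-J)>0$. The generating function gives
$$Q_j^{(n')}(n')=B_j,\qquad Q_j^{(n')}(n)=B_j\Big(1-\frac j{n'q}\Big).$$
Hence
$$\beta-\rho\alpha=\frac1{n'q}\sum_j(m-j)B_j\gamma_j.$$
By Cauchy–Schwarz and $pV_{n'}\le V_n$,
$$(\beta-\rho\alpha)^2\le\frac{\eta V_{n'}S}{(n'q)^2}\le\frac{\eta V_n}{n'q}\cdot\frac S{n'pq}.$$
Insert this into (15) and put $y=\rho\Lambda$. We obtain
$$2MV_n\ge y+\frac{n'q}{\eta\Lambda}\,(1-y)^2.\tag{16}$$

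It remains to bound $\eta$ and $\Lambda$. Multiply the identity $q(n'-j)B_j=p(j+1)B_{j+1}$ by $m-j$ and sum over $j<m$. This gives
$$\mathbb E\big[q(n'-J)(m-J)\big]=\mathbb E\big[pJ(m-J+1)\big],$$
that is, $\mathbb E[(n'q-J)(m-J)]=p\,\mathbb EJ$. Since $n'q\ge m$, it follows that
$$\eta^2\le\mathbb E(m-J)^2\le m.$$

For $\Lambda$ we use that $a$ is a configuration, so $n-1-a_{m+1-i}\ge2i-1$. Thus
$$\Lambda=\prod_{i=1}^m\Big(1+\frac1{n-1-a_i}\Big)\le\prod_{i=1}^m\frac{2i}{2i-1}\le2\prod_{i=2}^m\sqrt{\frac i{i-1}}=2\sqrt m.$$

So $n'q/(\eta\Lambda)\ge\frac12$, and (16) gives
$$2MV_n\ge y+\tfrac12(1-y)^2=\tfrac12(1+y^2)\ge\tfrac12 .$$
This is $M\ge\widetilde M/4$. ∎

### Part (a)

Put $n_j=n-k+2j$. By (1), Lemma 6 and (2), for every $0\le j\le k/2$,
$$M(n,k,p)\le p^{k-2j}M(n_j,2j,p)\le\frac{p^n}{\mathbb P(\mathrm{Bin}(n_j,q)\le j)}.\tag{17}$$
This is the upper bound.

Now let $j$ be the largest integer in $[0,k/2]$ with $j\le p(n_j-1)$. The first inequality in (17) is then an equality. If $j=\lfloor k/2\rfloor$, this is trivial or follows from (1). Otherwise $j+1>p(n_j+1)$, and it follows from Theorem 2(a).

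The second inequality in (17) is an equality if $j=0$. If $j\ge1$, it loses a factor of at most 4 by part (b). Hence $M\ge U/4$. ∎

### Part (c)

Keep the same $j$. We claim $|j-pn_j|\le1$. If $j<\lfloor k/2\rfloor$, this follows from maximality. If $j=\lfloor k/2\rfloor$, it follows from $j\ge(k-1)/2\ge pn-\frac12$. Since $n_j-2j=n-k\ge1$, we get $n_j=\Theta_p(n-k)$.

Going down from $j$, the point probabilities of $\mathrm{Bin}(n_j,q)$ shrink at each step by a factor of at most $p/q<1$. So the tail in (17) is comparable to its last term, which is
$$\mathbb P(\mathrm{Bin}(n_j,q)=j)=(p/q)^{n-k}\,\mathbb P(\mathrm{Bin}(n_j,p)=j)=\Theta_p\big((p/q)^{n-k}n_j^{-1/2}\big)$$
by Stirling's formula. This gives the estimate for $M$.

For even $k$, the same computation gives
$$\widetilde M=\Theta_p\!\left(\frac{p^kq^{n-k}}{\mathbb P(\mathrm{Bin}(n,p)=k/2)}\right).$$
The probability in the denominator is exponentially small in $n$ when $k\ge(2p+\delta)n$. ∎

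## References

1. D. Berend, P. A. Ernst, A. Kontorovich, R. Kumar, *Exact expressions for the maximal probability that all $k$-wise independent bits are 1*, J. Theoret. Probab. 39 (2026), article 58; arXiv:2407.18688. Numbering follows the arXiv version.
2. I. Benjamini, O. Gurel-Gurevich, R. Peled, *On $K$-wise independent distributions and Boolean functions*, arXiv:1201.3261.
3. E. Boros, A. Prékopa, *Closed form two-sided bounds for probabilities that at least $r$ and exactly $r$ out of $n$ events occur*, Math. Oper. Res. 14 (1989), 317–342.
4. Z. Brady, *Sieves and iteration rules*, PhD thesis, Stanford University, 2017.
5. R. Hermann, *Reflection of optimal supports for $k$-wise independent bits*, arXiv:2609.25595.
6. R. Kaas, J. M. Buhrman, *Mean, median and mode in binomial distributions*, Statist. Neerlandica 34 (1980), 13–18.
7. R. Peled, A. Yadin, A. Yehudayoff, *The maximal probability that $k$-wise independent bits are all 1*, Random Structures Algorithms 38 (2011), 502–525; arXiv:0801.0059.
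8. A. Prékopa, *Boole–Bonferroni inequalities and linear programming*, Oper. Res. 36 (1988), 145–162.
9. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
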